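# A short proof of energy equality at a Type I blowup of the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leslie and Shvydkoy proved that a solution of the three-dimensional Navier–Stokes equations with a Type I blowup satisfies the energy equality at the first blowup time. We prove this in a few lines by testing the equation against the solution frozen at one time. A loss of energy would force the enstrophy to be at least $c/|t|$, which is not integrable. The proof gives both the global and the local energy equality. As a separate application, we prove energy equality for weak solutions in $L^{4,\infty}_tL^4_x$ on an arbitrary domain.

## 1. The theorem

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\|\cdot\|_r$ for the $L^r$ norm. Matrices carry the Euclidean norm. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}F)_i=\partial_jF_{ij}$.

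The setting is that of [LS]. Let $\nu>0$ and $\varepsilon>0$, and let $u\in C([-1,0);H^{5/2+\varepsilon}(\mathbb R^3))$ solve

$$
\partial_tu+u\cdot\nabla u-\nu\Delta u=-\nabla p,\qquad \operatorname{div}u=0,\qquad p=R_iR_j(u_iu_j),
\tag{1}
$$

where the $R_i$ are the Riesz transforms. The solution is weakly continuous at the possible blowup time, that is, $u(t)\rightharpoonup u(0)$ in $L^2$ as $t\uparrow0$.

Since $H^{5/2+\varepsilon}$ is an algebra, each term of the momentum equation lies in $C([-1,0);L^2)$. For $t<0$, integration by parts therefore gives the energy equality

$$
\|u(t)\|^2+2\nu\int_{-1}^t\|\nabla u\|^2\,ds=\|u(-1)\|^2 .
\tag{2}
$$

It also gives, for $t<0$ and $\sigma\in C_c^\infty(\mathbb R^3\times[-1,0])$, the local energy equality

$$
\Big[\int|u|^2\sigma\,dx\Big]_{-1}^{t}
=\int_{-1}^t\!\int\Big(|u|^2(\partial_t\sigma+\nu\Delta\sigma)-2\nu|\nabla u|^2\sigma+(|u|^2+2p)\,u\cdot\nabla\sigma\Big)dx\,ds .
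\tag{3}
$$

**Theorem 1** (Leslie–Shvydkoy [LS, Theorem 1.2]). *Suppose that, for some constant $C_0$,*

$$
\|u(t)\|_\infty\le C_0|t|^{-1/2}\qquad(-1\le t<0).
\tag{4}
$$

*Then $u(t)\to u(0)$ strongly in $L^2$, and (2) and (3) also hold at $t=0$.*

### Previous proofs

Energy equality is classical for weak solutions in $L^4_tL^4_x$ (Lions [Li]), and in $L^q_tL^r_x$ with $1/q+1/r=1/2$ and $r\ge4$ (Shinbrot [Sh]). Condition (4) misses $L^2_tL^\infty_x$ by a logarithm. I know of three proofs of Theorem 1.

1. **Leslie and Shvydkoy [LS]** iterate a local energy estimate, using a local pressure inequality, to obtain $\int_{B_\rho}|u(t)|^2\le C\rho$. They embed this Morrey space in $B^{-1}_{\infty,\infty}$ and interpolate with $L^2_tH^1_x$ to reach $L^3_tB^{1/3}_{3,3}$. They then apply an Onsager-type conservation theorem.

2. **Cheskidov and Luo [CL]** give the simplest earlier proof of the global equality that I know. They treat weak solutions on $\mathbb R^3$ or $\mathbb T^3$ in $L^{\beta,\infty}_tB^{2/\beta+2/r-1}_{r,\infty}$, where $1\le\beta<r\le\infty$ and $2/r+1/\beta<1$. Their proof starts from the Littlewood–Paley flux estimate of [CCFS]. At each frequency it splits time into two level sets and estimates the resulting dyadic sums on each.

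3. **Tan and Yin [TY]** prove local and global equality for suitable weak solutions in $L^{2,\infty}_t\mathrm{BMO}$. They iterate scale-invariant local quantities to obtain the Morrey bound.

### What is new

The proof in Section 2 uses no frequency decomposition, mollification, flux estimate, iteration or embedding theorem, and it invokes no earlier criterion for energy equality. The global statement needs only integration by parts and the Cauchy–Schwarz inequality. The local statement also uses Plancherel's theorem, once.

Sections 3 and 4 are not needed for Theorem 1. They give two extensions that are, to my knowledge, new: a logarithmic relaxation of (4), and the weak-in-time form of Lions' criterion. I do not reprove the Morrey bound or the results on the Euler equations in [LS].

## 2. Proof of Theorem 1

Let $M=\|u(-1)\|$. By (2), $\|u(t)\|^2$ decreases to a limit $L$ as $t\uparrow0$, and

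$$
\|u(t)\|\le M,\qquad \int_{-1}^0\|\nabla u\|^2\,ds\le \frac{M^2}{2\nu}.
\tag{5}
$$

Put $F=u\otimes u-\nu\nabla u$, so that $\partial_tu=-\operatorname{div}F-\nabla p$. By (4), we have $\|F(s)\|\le C_0M|s|^{-1/2}+\nu\|\nabla u(s)\|$. Hence (5) and Cauchy–Schwarz give

$$
\int_t^0\|F(s)\|\,ds\le K|t|^{1/2},\qquad K=\big(2C_0+\sqrt{\nu/2}\,\big)M .
\tag{6}
$$

Fix $t<0$, and test the equation at times $s\in(t,0)$ against the fixed divergence-free field $u(t)$. The pressure drops out, leaving

$$
\frac{d}{ds}\big(u(s),u(t)\big)=\big(F(s),\nabla u(t)\big).
$$

Integrate over $(t,0)$, using $u(s)\rightharpoonup u(0)$ at the upper endpoint. By (6),

$$
\boxed{\ \Big|\,\|u(t)\|^2-\big(u(0),u(t)\big)\Big|\le K\,|t|^{1/2}\,\|\nabla u(t)\|.\ }
\tag{7}
$$

As $t\uparrow0$, the left side tends to $\big|L-\|u(0)\|^2\big|$. If this number were positive, (7) would give $\|\nabla u(t)\|^2\ge c/|t|$ for some $c>0$ and all $t$ near $0$, contradicting (5). Thus $L=\|u(0)\|^2$, which is (2) at $t=0$. Weak convergence and convergence of norms together give $u(t)\to u(0)$ in $L^2$.

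Finally, let $t\uparrow0$ in (3). The left side converges to its value at $t=0$ by the strong convergence. On the right, the first two terms are integrable on $\mathbb R^3\times(-1,0)$ by (5). So is the third, because Plancherel's theorem gives $\|p\|\le\|u\otimes u\|$, and therefore

$$
\big\|(|u|^2+2p)u\big\|_1\le3\|u\otimes u\|\,\|u\|\le3C_0M^2|s|^{-1/2}.
$$

Hence (3) holds at $t=0$. $\qquad\blacksquare$

**Related ideas.** Testing an evolution equation against the solution at a fixed time is a classical device. Compare the time-discretization proofs of the abstract energy identity, such as [Kr]. Cheskidov and Luo [CL, §2.1] observe heuristically that a borderline cascade carrying a fixed amount of energy would have non-integrable enstrophy. Inequality (7) makes this obstruction rigorous without reference to frequencies.

## 3. Beyond the Type I rate

The proof used (4) only to estimate the time integral of $\|u\otimes u\|=\|u\|_4^2$.

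**Corollary 2.** *Theorem 1 remains true if (4) is replaced by the assumption that $\Phi(t)=\int_t^0\|u(s)\|_4^2\,ds$ is finite and*

$$
\int_{-1}^0\frac{dt}{|t|+\Phi(t)^2}=\infty .
\tag{8}
$$

*In particular, it remains true if*

$$
\|u(t)\|_\infty\le C_0\sqrt{\frac{\log(e/|t|)}{|t|}} .
\tag{9}
$$

*Proof.* In (6) and (7), replace $K|t|^{1/2}$ by $\Phi(t)+M\sqrt{\nu|t|/2}$. If $L\ne\|u(0)\|^2$, then $\|\nabla u(t)\|^2\ge c/(|t|+\Phi(t)^2)$ near $0$. By (8), this contradicts (5). The local equality follows as before, since $\|(|u|^2+2p)u\|_1\le3M\|u\|_4^2$ is integrable in time.

Now assume (9). We have $\|u\|_4^2\le M\|u\|_\infty$. Substitute $s=\theta t$, and use $\log\frac{e}{\theta|t|}\le\log\frac e\theta\cdot\log\frac e{|t|}$ for $0<\theta\le1$. This gives

$$
\Phi(t)\le C_0M\sqrt{|t|\log(e/|t|)}\int_0^1\sqrt{\frac{\log(e/\theta)}{\theta}}\,d\theta .
$$

The last integral is finite, and $1/(|t|\log(e/|t|))$ is not integrable near $0$. So (8) holds. $\qquad\blacksquare$

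## 4. Weak solutions on arbitrary domains

We now drop the assumption that the solution is regular up to a single singular time.

Let $\Omega\subseteq\mathbb R^3$ be any open set, and let $0<T<\infty$. Let $H$ and $V$ be the closures, in $L^2$ and $H^1$ respectively, of the divergence-free fields in $C_c^\infty(\Omega)$. A *weak solution* is a weakly continuous map $u:[0,T]\to H$, belonging to $L^2(0,T;V)$, such that

$$
\big(u(t)-u(s),v\big)=\int_s^t\big(F(\tau),\nabla v\big)\,d\tau,\qquad F=u\otimes u-\nu\nabla u,
\tag{10}
$$

for all $s,t\in[0,T]$ and all divergence-free $v\in C_c^\infty(\Omega)$. No energy inequality is assumed. Recall that $f\in L^{q,\infty}$ means $\sup_{\lambda>0}\lambda^q|\{|f|>\lambda\}|<\infty$.

**Theorem 3.** *Let $u$ be a weak solution with $\|u(\cdot)\|_4\in L^{4,\infty}(0,T)$. Then $u\in C([0,T];H)$, and*

$$
\|u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2\,ds=\|u(0)\|^2\qquad\text{for every }t\in[0,T].
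$$

If $1/q+1/r=1/2$ and $4\le r\le\infty$, Hölder's inequality gives $\|u\|_4^4\le\|u\|^{4-q}\|u\|_r^q$. Theorem 3 therefore covers all these classes $L^{q,\infty}_tL^r_x$. On $\mathbb R^3$, the cases $r>4$ are due to [CL], whose theorem excludes the endpoint $q=r=4$. I do not claim that Theorem 3 contains their Besov-space criteria.

The proof combines the argument of Section 2 with Lipschitz truncation in time, a technique going back to Acerbi and Fusco [AF]. Inequality (14) below is a pointwise inequality of the type studied by Hajłasz [Ha].

*Proof.* Put $E(t)=\|u(t)\|^2$, $h(t)=\|\nabla u(t)\|$ and $g(t)=\|F(t)\|$, and extend $g$ by zero outside $(0,T)$. Then $h\in L^2$, and $g\le\|u\|_4^2+\nu h$ belongs to $L^{2,\infty}$. Integrating the distribution function gives, for every measurable set $S$,

$$
\int_Sg\le\int_0^\infty\min\{|S|,C\lambda^{-2}\}\,d\lambda= K|S|^{1/2},
\tag{11}
$$

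where now $K=2\sqrt C$. In particular $F\in L^1(0,T;L^2)$, so (10) extends by density to every $v\in V$.

Let $G(t)=\sup_{I\ni t}|I|^{-1}\int_Ig$, where $I$ ranges over intervals. Apply the Hardy–Littlewood weak $(1,1)$ inequality to $g\mathbf 1_{\{g>\lambda/2\}}$, and then use (11). For some constants $C'$ and $A$,

$$
|\{G>\lambda\}|\le\frac{C'}\lambda\int_{\{g>\lambda/2\}}g\le\frac{A}{\lambda^2}.
\tag{12}
$$

Let $Z\subset(0,T)$ be the full-measure set on which $u(t)\in V$ and $G(t)<\infty$. Define

$$
Z_\lambda=\{t\in Z:\ G(t)h(t)\le\lambda\}.
$$

**Step 1: $E$ is Lipschitz outside a small set.** For $s,t\in Z$, take $v=u(s)+u(t)$ in (10):

$$
E(t)-E(s)=\int_s^t\big(F(\tau),\nabla u(s)+\nabla u(t)\big)\,d\tau .
\tag{13}
$$

It follows that

$$
|E(t)-E(s)|\le|t-s|\,\big(G(s)h(s)+G(t)h(t)\big).
\tag{14}
$$

Thus $E$ is $2\lambda$-Lipschitz on $Z_\lambda$. Let $E_\lambda$ be a $2\lambda$-Lipschitz extension of $E|_{Z_\lambda}$ to $\mathbb R$.

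Fix $N>0$. If $Gh>\lambda$, then $G>N\sqrt\lambda$ or $h>\sqrt\lambda/N$. By (12) and Chebyshev's inequality,

$$
\lambda\,|(0,T)\setminus Z_\lambda|\le\frac{A}{N^2}+N^2\int_{\{h>\sqrt\lambda/N\}}h^2 .
$$

Letting $\lambda\to\infty$ and then $N\to\infty$, we obtain

$$
\lim_{\lambda\to\infty}\lambda\,|(0,T)\setminus Z_\lambda|=0 .
\tag{15}
$$

**Step 2: equality between times in $Z$.** Almost every $t\in Z_\lambda$ is a density point of $Z_\lambda$, a point of differentiability of $E_\lambda$, and a Lebesgue point of the $L^2$-valued functions $F$ and $\nabla u$. Fix such a $t$.

The average of $\|\nabla u(s)-\nabla u(t)\|$ over $s\in Z_\lambda\cap(t-\delta,t)$ tends to zero with $\delta$. So there are times $s_j\in Z_\lambda$ with $s_j<t$, $s_j\to t$ and $\nabla u(s_j)\to\nabla u(t)$ in $L^2$. Put $s=s_j$ in (13), divide by $t-s_j$, and pass to the limit:

$$
E_\lambda'(t)=2\big(F(t),\nabla u(t)\big)=-2\nu h(t)^2 .
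$$

Here we used $(v\otimes v,\nabla v)=0$ for $v\in V$. This identity holds for divergence-free test fields by integration by parts, and it extends to $V$ because $H^1_0(\Omega)\hookrightarrow L^4(\Omega)$.

Any two times $a<b$ in $Z$ lie in $Z_\lambda$ for all large $\lambda$. Integrating $E_\lambda'$ over $(a,b)$ gives

$$
\Big|E(b)-E(a)+2\nu\int_{(a,b)\cap Z_\lambda}h^2\Big|\le2\lambda\,|(0,T)\setminus Z_\lambda| .
$$

By (15) and monotone convergence, $E(b)-E(a)=-2\nu\int_a^bh^2$. Hence, for some constant $c$, the function $E$ agrees on $Z$ with the continuous function

$$
\widetilde E(t)=c-2\nu\int_0^th^2 .
$$

**Step 3: equality at every time.** We repeat the argument of Section 2. Fix $t_0\in[0,T]$. For $t\in Z$, take $s=t_0$ and $v=u(t)$ in (10). By (11),

$$
\big|\widetilde E(t)-\big(u(t_0),u(t)\big)\big|\le K|t-t_0|^{1/2}h(t).
$$

As $t\to t_0$, the left side tends to $|\widetilde E(t_0)-E(t_0)|$. This limit must vanish, because $h^2$ is integrable and $|t-t_0|^{-1}$ is not integrable on either side of $t_0$.

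Thus $E=\widetilde E$ on all of $[0,T]$. In particular $c=\|u(0)\|^2$, and the energy equality follows. Since $u$ is weakly continuous and its norm is continuous, $u\in C([0,T];H)$. $\qquad\blacksquare$
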